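# Cutting one edge: a short proof of the Goffeng–Mesland theorem on Cuntz–Krieger algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goffeng and Mesland proved that the odd K-homology of a Cuntz–Krieger algebra is exhausted by the localisations of a single unbounded bivariant cycle. These localisations are θ-summable, and their phases are $p$-summable for every $p>0$. We give a short, self-contained proof. The fibres of the Cuntz–Krieger groupoid are trees, and our operator is the signed distance to the midpoint of one edge. Exhaustion follows from polar decomposition and a $2\times2$ rotation. We also determine exactly when sums of localisations suffice, without differences.

## 1. Introduction

Let $A$ be an $N\times N$ matrix of zeros and ones with no zero row or column. The Cuntz–Krieger algebra $O_A$ is the universal unital C\*-algebra generated by partial isometries $S_1,\dots,S_N$ whose projections $P_i=S_iS_i^*$ and $Q_i=S_i^*S_i$ satisfy

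$$\sum_i P_i=1,\qquad Q_i=\sum_j A_{ij}P_j. \tag{1}$$

Let $\mathcal A\subset O_A$ be the dense \*-algebra generated by the $S_i$. Let $\Omega$ be the compact space of sequences $y=y_1y_2\cdots$ with $A_{y_ky_{k+1}}=1$ for all $k$, and let $\sigma$ be the shift on $\Omega$.

Let $E$ be the Hilbert $C(\Omega)$-module obtained by completing $O_A$ with respect to the canonical expectation onto $C(\Omega)$. For $y\in\Omega$, let $\pi_y$ be the representation of $O_A$ on $H_y=E\otimes_y\mathbb C$. A self-adjoint regular operator $D$ on $E$ has localisations $D_y=D\otimes_y1$.

Call a letter $j$ an *isolated loop* if $A_{ij}=A_{ji}=\delta_{ij}$ for all $i$.

**Theorem.** *There is an odd unbounded $(O_A,C(\Omega))$-cycle $(E,D)$ with the following properties.*

**(a)** *Each $D_y$ is invertible, and its phase $F_y=D_y|D_y|^{-1}$ has finite-rank commutators with $\pi_y(\mathcal A)$. Thus $(\pi_y,H_y,F_y)$ is $p$-summable for every $p>0$.*

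**(b)** *For every $\xi\in K^1(O_A)$ there are finitely many points $y^a\in\Omega$, with repetitions allowed, and signs $\varepsilon_a$ such that*

$$\bigoplus_a\,(\pi_{y^a},H_{y^a},\varepsilon_aD_{y^a})$$

*is a θ-summable representative of $\xi$. By (a), the odd degree of summability of $O_A$ is therefore $0$.*

**(c)** *If $A$ has no isolated loop, $D$ can be chosen so that (a) and (b) hold with all $\varepsilon_a=+1$. If $A$ has an isolated loop, no cycle on $E$ has this property.*

Parts (a) and (b) are the main theorem of Goffeng and Mesland, stated in the introduction of [GM]. That statement does not display the signs, but its proof uses integer combinations of localisations [GM, Remark 5.2.6]. Signs cannot always be avoided: for $A=(1)$, the space $\Omega$ is a point while $K^1(O_A)=\mathbb Z$. Part (c) proves the sign-free reading of their statement in every case where it is true.

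### Previous proofs

The proof in [GM] obtains generators of $K^1(O_A)$ from Kaminker–Putnam duality [KP] and Cuntz's computation of $K_0(O_{A^T})$. It matches them with the localisations through extension theory. The cycle is built from a bigrading of $E$, explicit frames for the summands, and a case-by-case commutator calculation.

Goffeng, Mesland and Rennie [GMR] extended the construction to a class of Cuntz–Pimsner algebras. They identified the resulting surjection $K^0(C(\Omega))\to K^1(O_A)$ with a boundary map in Pimsner's exact sequence. For primitive $A$, Gerontogiannis, Goffeng and Mesland [GGM] constructed another exhausting family of spectral triples from a logarithmic Laplacian.

For the statement about bounded Fredholm modules, the simplest proof we know is Crisp's [Cr], which covers all row-finite graphs and both parities. In odd degree it shows that the index map of Cuntz and Krieger [CK, §5] is an isomorphism onto a cokernel. It uses Szymański's uniqueness theorem and Voiculescu's theorem, and refers to Tomforde's argument [To] for injectivity. It does not treat unbounded cycles.

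### What is new

The proof of (a) and (b) occupies Sections 3 and 4. It rests on two simplifications.

1. **The operator.** We take $D$ to be a signed distance on a tree. Bounded commutators, θ-summability, finite-rank commutators of the phase, and the relevant Fredholm indices can all be read off from the tree.
2. **Exhaustion without computing $K^1(O_A)$.** We use only that a Fredholm module with vanishing indices is trivial, and we prove this directly. We never need to show that the indices define an invariant of the class.

As a result, the proof uses no duality, Kasparov product, exact sequence, extension theory, uniqueness theorem or absorption theorem. Part (c), proved in Section 5, also appears to be new.

Several ideas are borrowed. Localising a multiplication operator on $E$ is the idea of [GM], and the positive subspace of our operator $D_1$ is the non-negative subspace of their basic operator. The indices, and the idea of lifting generators when they vanish, come from [CK]. Their Fredholm-module form and the normalisation in Section 4 appear in [Cr]. Length functions as Dirac operators go back to Connes [Co], and a closely related length function appears in [GGM]. Fredholm modules from trees go back to Pimsner–Voiculescu [PV] and Julg–Valette [JV].

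## 2. Definitions and standard facts

**K-homology.** We use the following basic properties of $K^1$ [HR, Chapter 8].

- Every class is represented by an odd Fredholm module $(\pi,H,F)$.
- Addition is direct sum, and replacing $F$ by $-F$ negates the class.
- Degenerate modules have class zero. In particular, this applies when $F$ is a self-adjoint unitary commuting with $\pi$.
- The class is constant along norm-continuous paths of operators $F$, hence under compact perturbations of $F$.

An odd unbounded cycle [BJ] for a unital algebra is given by a self-adjoint regular operator with compact resolvent. A dense \*-subalgebra must preserve its domain and have bounded commutators with it. On a Hilbert space, the class of the cycle is that of its phase.

**Summability.** We follow [GM]. A Fredholm module with $F=F^*=F^{-1}$ is $p$-summable if $[F,\pi(a)]$ lies in the Schatten class $\mathcal L^p$ for all $a$ in a dense \*-subalgebra. The odd degree of summability is $0$ if every odd class has a $p$-summable representative for every $p>0$. An unbounded Fredholm module with unital representation is θ-summable if the $k$-th singular value of its resolvent is $O((\log k)^{-1/2})$.

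**The module $E$.** As in [GM], the expectation is defined through Renault's groupoid model $O_A=C_r^*(G)$ [Re]. Here

$$G=\bigcup_{k,l\ge0}Z_{k,l},\qquad Z_{k,l}=\{(x,k-l,y):x,y\in\Omega,\ \sigma^kx=\sigma^ly\}.$$

The space $G$ is Hausdorff. It has a basis of compact open sets

$$Z(\mu,\nu)=\{(\mu z,|\mu|-|\nu|,\nu z):\mu z,\nu z\in\Omega\},$$

indexed by finite, possibly empty, words $\mu,\nu$. The source map $s(x,n,y)=y$ is injective on each of them. Each $Z_{k,l}$ is a finite union of these sets, so it is compact and open.

Put $G_y=s^{-1}(y)$. The expectation is restriction to the units $(y,0,y)$, so $E$ is the completion of $C_c(G)$ with

$$(f\cdot h)(g)=f(g)h(s(g)),\qquad \langle f,f'\rangle(y)=\sum_{g\in G_y}\overline{f(g)}f'(g).$$

The operators $S_i$ and $S_i^*$ preserve $C_c(G)$, and

$$(S_if)(x,n,y)=\delta_{i,x_1}\,f(\sigma x,n-1,y). \tag{2}$$

Restriction to $G_y$ identifies $H_y$ with $\ell^2(G_y)$.

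## 3. The signed distance to an edge

For $g=(x,n,y)$, call $x_1$ the *label* of $g$, call $n$ its *level*, and call

$$\tau g=(\sigma x,n-1,y)$$

its *parent*. The map $\tau$ is continuous. The children of $g$ are the elements $(ix,n+1,y)$ with $A_{ix_1}=1$, so $g$ has at most one child with each label.

By (2), $\pi_y(S_i)$ sends the basis vector at $g$ to the basis vector at its child labelled $i$, or to zero if there is no such child. Hence $\pi_y(P_i)$ is the projection onto the span of the vertices labelled $i$.

Join every element to its parent by an edge. The fibre $G_y$ then contains the ray

$$o_l=o_l(y)=(\sigma^ly,-l,y),\qquad l\ge0,$$

with $\tau o_l=o_{l+1}$. For $g\in G_y$ we have

$$g\in Z_{k,l}\iff \tau^kg=o_l. \tag{3}$$

**Lemma 1.** *Each $G_y$ is a tree with degrees at most $N+1$. For each $l$, the function $\rho_l(g)=\operatorname{dist}(g,o_l(s(g)))$ is locally constant and proper on $G$.*

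*Proof.* The graph is connected by (3), and the degree bound is clear. On a cycle, a vertex of maximal level would have two parents. So there are no cycles.

For the same reason, the level has no interior local maximum along a geodesic. The geodesic from $g$ to $o_l$ therefore consists of $k$ steps to parents followed by $m$ steps to children, for some $k,m\ge 0$. Then $\tau^kg=o_{l+m}$. Conversely, this equation gives a path of length $k+m$. By (3),

$$\{\rho_l\le R\}=\bigcup_{k+m\le R}Z_{k,l+m},$$

which is compact and open. ∎

Fix $r\ge1$; parts (a) and (b) need only $r=1$. In each tree $G_y$, call $\{o_{r-1},o_r\}$ the *cut edge*. Its child end $o_{r-1}$ has label $y_r$. Let $\psi_r$ be the signed distance to the midpoint of this edge, positive on the side of $o_{r-1}$:

$$\psi_r=(\rho_r-\rho_{r-1})\cdot\frac{\rho_r+\rho_{r-1}}2 .$$

The first factor is the sign and the second is the distance. By Lemma 1:

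- **(i)** $\psi_r:G\to\mathbb Z+\frac12$ is locally constant and proper.
- **(ii)** $\psi_r$ changes by $\pm1$ across every edge, and changes sign only across the cut edge.
- **(iii)** On each $G_y$, each value $\pm(m+\frac12)$, $m\geq 0$, is taken at most $N^m$ times.

Let $D_r$ be the closure of multiplication by $\psi_r$ on $C_c(G)\subset E$.

**Lemma 2.** *$(E,D_r)$ is an odd unbounded $(O_A,C(\Omega))$-cycle.*

*Proof.* Multiplication by $\psi_r$ is symmetric, and multiplication by $\psi_r\pm\sqrt{-1}$ maps $C_c(G)$ onto itself. Hence $D_r$ is self-adjoint and regular [La, Chapter 9].

Its resolvents are multiplication by $(\psi_r\pm\sqrt{-1})^{-1}$. By (i), these functions are uniform limits of linear combinations of indicators $1_Z$, where $Z$ is compact and open and $s|_Z$ is injective. Multiplication by such an indicator is the rank-one module operator $f\mapsto1_Z\cdot\langle1_Z,f\rangle$. So the resolvents are compact.

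On the core $C_c(G)$, formula (2) gives

$$[D_r,S_i]=(\psi_r-\psi_r\circ\tau)\,S_i,$$

which is bounded by (ii). Taking adjoints and products shows that every element of $\mathcal A$ has bounded commutator with $D_r$ on this core. It therefore preserves the domain of $D_r$. ∎

The localisation $D_{r,y}$ is multiplication by $\psi_r$ on $\ell^2(G_y)$. It is invertible, and its phase $F_{r,y}$ is multiplication by the sign of $\psi_r$. The operator $\pi_y(S_i)$ moves vertices along edges, so (ii) gives

$$[F_{r,y},\pi_y(S_i)]=2\,\delta_{i,y_r}\,|o_{r-1}\rangle\langle o_r|. \tag{4}$$

This has rank at most one. Taking adjoints and products proves **part (a)**, for every $D_r$.

By (iii), for $t>\log N$,

$$\operatorname{Tr}e^{-t|D_{r,y}|}\le2\sum_{m\ge0}N^me^{-tm}<\infty. \tag{5}$$

Let $T$ be any finite direct sum of operators $\pm D_{r,y}$, and let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $|T|$. Then $ke^{-t\lambda_k}\le\operatorname{Tr}e^{-t|T|}<\infty$, so $\lambda_k^{-1}=O(1/\log k)$. Thus **every such sum is θ-summable**.

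## 4. Exhaustion

Call a Fredholm module $M=(\pi,H,F)$ over $O_A$ *adapted* if $\pi$ is unital and $F$ is a self-adjoint unitary commuting with every $\pi(P_i)$.

Every class has an adapted representative. First compress to $\pi(1)H$, which amounts to a compact perturbation and the removal of a degenerate summand. Then

$$F'=\tfrac12\sum_i\pi(P_i)(F+F^*)\pi(P_i)$$

is a self-adjoint compact perturbation of $F$ commuting with the $\pi(P_i)$. Finally, replace $F'$ by $\operatorname{sgn}F'$, where $\operatorname{sgn}0=1$. This is a compact perturbation because $F'^2-1$ is compact.

Let $M$ be adapted, and let $H^\pm$ be the $\pm1$-eigenspaces of $F$. By (1), $F$ also commutes with the $\pi(Q_i)$. The unitary $\pi(S_i):\pi(Q_i)H\to\pi(P_i)H$ has compact off-diagonal blocks with respect to $H^+\oplus H^-$. Its diagonal blocks

$$S_i^\pm:\pi(Q_i)H^\pm\to\pi(P_i)H^\pm$$

are therefore unitary modulo compact operators, and their Fredholm indices sum to zero. Define $d(M)\in\mathbb Z^N$ by

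$$d_i(M)=\operatorname{ind}S_i^-=-\operatorname{ind}S_i^+ .$$

This vector is additive under direct sums. It changes sign when $M$ is replaced by $-M=(\pi,H,-F)$.

**Lemma 3.** *If $M$ is adapted and $d(M)=0$, then $[M]=0$. Consequently, adapted modules with the same vector $d$ have the same class.*

*Proof.* In the polar decomposition $S_i^\pm=V_i^\pm|S_i^\pm|$, the operator $|S_i^\pm|-1$ is compact. Since the index is zero, the kernel and cokernel of $V_i^\pm$ have the same finite dimension. Adding a unitary between them to $V_i^\pm$ gives a unitary

$$T_i^\pm:\pi(Q_i)H^\pm\to\pi(P_i)H^\pm$$

with $T_i^\pm-S_i^\pm$ compact.

Extend $T_i=T_i^+\oplus T_i^-$ by zero to $H$. Then $T_i^*T_i=\pi(Q_i)$ and $T_iT_i^*=\pi(P_i)$, so the $T_i$ satisfy (1). They define a representation $\pi'$ of $O_A$ that commutes with $F$. Moreover, $\pi'(a)-\pi(a)$ is compact for all $a\in O_A$, since this holds for the generators.

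Let $R_t$ be the scalar rotation of $H\oplus H$ through the angle $t$. Modulo compact operators, $\pi\oplus\pi'$ equals $\pi\oplus\pi$, which commutes with $R_t$. Hence

$$\bigl(\pi\oplus\pi',\ H\oplus H,\ R_t(F\oplus1)R_t^*\bigr)$$

is a norm-continuous path of Fredholm modules. A quarter turn takes $F\oplus1$ to $1\oplus F$, so

$$[\pi,H,F]+[\pi',H,1]=[\pi,H,1]+[\pi',H,F].$$

The last three modules are degenerate. Thus $[M]=0$.

For the second assertion, apply the first to $M\oplus(-M')$. ∎

The modules $M_{r,y}=(\pi_y,H_y,F_{r,y})$ are adapted, because $F_{r,y}$ and the $\pi_y(P_i)$ are diagonal. Here $H^+$ is spanned by $o_{r-1}$ and its descendants. This set is closed under taking children, so $S_i^+$ is injective.

The cokernel of $S_i^+$ is spanned by the vertices of this set that have label $i$ and whose parent lies outside the set. The only vertex whose parent lies outside is $o_{r-1}$, and its label is $y_r$. Writing $e_1,\dots,e_N$ for the standard basis of $\mathbb Z^N$, we obtain

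$$d(M_{r,y})=e_{y_r}. \tag{6}$$

**Proof of (b).** Take $D=D_1$. Since $A$ has no zero row, for each letter $j$ there is a point $z^j\in\Omega$ beginning with $j$. Given $\xi$, choose an adapted representative $M$. For each $j$, take $|d_j(M)|$ copies of $D_{z^j}$, each with the sign of $d_j(M)$, and form the direct sum of all these operators.

By (6), the phase of this sum is an adapted module with vector $d(M)$. By Lemma 3, it represents $\xi$. The sum is θ-summable by Section 3. ∎

This completes the proof of the Goffeng–Mesland theorem.

## 5. When the signs can be removed

By (6) and Lemma 3, the class of $M_{r,y}$ depends only on the letter $j=y_r$. Denote it by $\beta_j$. We have shown that $\beta_1,\dots,\beta_N$ generate $K^1(O_A)$.

**Proof of (c): existence.** Assume that $A$ has no isolated loop.

Suppose we are given finitely many distinct points $w^a\in\Omega$, integers $r_a\ge1$ and signs $\eta_a$. Partition $\Omega$ into clopen sets $U_a\ni w^a$. The decomposition $E=\bigoplus_aE\cdot1_{U_a}$ is respected by $O_A$ and by every $D_r$. Therefore

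$$D=\bigoplus_a\eta_aD_{r_a}\big|_{E\cdot1_{U_a}}$$

is a cycle on $E$, whose localisation at $y\in U_a$ is $\eta_aD_{r_a,y}$. By Section 3, it satisfies (a), and all finite sums of its localisations are θ-summable. It remains to choose the data so that each of the classes $\pm\beta_j$ occurs as a localisation.

Let $\Omega_j$ be the nonempty set of sequences in which $j$ occurs. Clearly $\sigma^{-1}\Omega_j\subseteq\Omega_j$.

Suppose $\Omega_j$ is finite. The shift is onto because $A$ has no zero column. Counting then shows that $\sigma^{-1}\Omega_j=\Omega_j$ and that $\sigma$ permutes this set. So $\Omega_j$ is a union of periodic orbits, and each of its points has exactly one preimage in $\Omega$. This has two consequences.

- *Every $y\in\Omega_j$ satisfies $\beta_{y_1}=\beta_j$.* Every vertex of $G_y$ has exactly one child, so $G_y$ is a line. The operators $F_{r,y}$, $r\geq1$, thus differ by finite rank, and $y_r=j$ for some $r$.
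- *Every orbit in $\Omega_j$ has at least two points.* A fixed point would be $jjj\cdots$. It has only one preimage, so only $j$ can precede $j$. It is then the only periodic sequence containing $j$, hence the only point of $\Omega_j$. So only $j$ can follow $j$, and $j$ is an isolated loop, contrary to assumption.

Now choose the data. From each periodic orbit contained in some finite $\Omega_j$, choose two points, and give them $r=1$ and opposite signs. This produces $\pm\beta_j$ whenever $\Omega_j$ is finite.

For each remaining $j$, choose two points of the infinite set $\Omega_j$ that have not yet been used. Give them opposite signs, and for each let $r$ be a position at which $j$ occurs. This produces the remaining classes $\pm\beta_j$. ∎

**Proof of (c): obstruction.** Let $j$ be an isolated loop. Then $Q_j=P_j$, so $u=S_j+1-P_j$ is unitary. The index pairing with $u$ is a homomorphism $K^1(O_A)\to\mathbb Z$ [HR, Chapter 8]. On an adapted module it is the index of the compression of $\pi(u)$ to $H^+$, which equals $\operatorname{ind}S_j^+$. By (6), it sends $\pm\beta_j$ to $\mp1$.

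If $y\ne jjj\cdots$, no vertex of $G_y$ has label $j$, so $\pi_y(u)=1$. For any cycle on $E$, the localisation at such a point therefore pairs to zero with $u$. Let $c$ be the pairing of the localisation at $jjj\cdots$. Every sum of localisations then has pairing in $\{0,c,2c,\dots\}$. This set cannot contain both $1$ and $-1$, so $\beta_j$ and $-\beta_j$ cannot both be such sums. ∎
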